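# Two terminal pairs on the outer face: XALP-completeness of planar routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender and Szilágyi proved that All-or-Nothing Flow and Binary CSP are XALP-complete parameterized by outerplanarity. We strengthen both theorems. Hardness already holds for ordinary edge-disjoint paths between two terminal pairs on the outer face. It also holds for Binary CSP with the single relation "equal or adjacent in the square grid" and four precoloured vertices. This answers their question on planar Multicommodity Flow. We deduce XALP-completeness of Rectilinear Planarity, XALP-hardness of Upward Planarity, and XALP-completeness of Independent Set and Dominating Set parameterized by logarithmic outerplanarity.

## 1. Known and new results

The best previous results that we know of are the following.

- All-or-Nothing Flow and Binary CSP are XALP-complete parameterized by outerplanarity (Bodlaender and Szilágyi [1]).
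- On general graphs, directed and undirected Integer 2-Commodity Flow with unary capacities are XALP-complete for treewidth and XNLP-complete for pathwidth (Bodlaender, Mannens, Oostveen, Pandey and van Leeuwen [2]).
- Planar edge-disjoint paths with two terminal pairs on the outer face is NP-complete when the width is unrestricted (Naves [3]).
- Upward and Rectilinear Planarity are W[1]-hard for treewidth (Jansen et al. [4]).
- On general graphs, Independent Set and Dominating Set are XALP-complete for logarithmic treewidth [5].

The paper [1] ends with three specific questions. They concern Multicommodity Flow parameterized by outerplanarity, which "seems to need new techniques", logarithmic outerplanarity, and the two drawing problems. To our knowledge, even W[1]-hardness was open in the first question for every fixed number of commodities.

We study two problems.

**Two-Pair Routing.** Given a graph, terminals s₁, t₁, s₂, t₂ and an integer d, are there 2d pairwise edge-disjoint paths, d from s₁ to t₁ and d from s₂ to t₂?

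**Grid Extension.** Given a graph, vertices A, B, C, D and an integer d, is there a map from the vertices to {0,…,d}² that sends A, B, C, D to (0,0), (d,0), (d,d), (0,d), and sends adjacent vertices to points at ℓ₁-distance at most 1?

**Theorem 1.** The following problems are XALP-complete parameterized by the outerplanarity κ.

(a) Two-Pair Routing on plane graphs with s₁, s₂, t₁, t₂ on the outer face in this order, in both the undirected and the directed case.

(b) Grid Extension on plane graphs with A, B, C, D on the outer face.

Under the Exponential Time Hypothesis (ETH), none of them can be solved in time f(κ)·n^{o(κ)}. The problems in (a) are also XNLP-complete parameterized by pathwidth.

Part (b) is a special case of Binary CSP. Part (a) becomes a special case of All-or-Nothing Flow after a local replacement of arcs (Section 5). So Theorem 1 implies both main theorems of [1]. It also extends the unary-capacity theorems of [2] to planar graphs and gives a new proof of Naves's undirected theorem. The number of pairs is optimal, since one pair is a maximum flow problem.

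**Theorem 2.** Take either outerplanarity or treewidth as the parameter. Then Rectilinear Planarity is XALP-complete. Upward Planarity is XALP-hard, and it is XALP-complete on digraphs of maximum degree at most Δ, for each fixed Δ ≥ 3.

**Theorem 3.** Independent Set and Dominating Set on n-vertex κ-outerplanar graphs are XALP-complete parameterized by ⌈κ/log n⌉.

These theorems answer the three questions with one exception: we do not prove that Upward Planarity belongs to XALP when degrees are unbounded.

**Method.** A planar flow is the difference of a potential on the faces, as in Hassin [9]. The sum and the difference of two undirected commodities interact only through parity; this change of variables is classical [10]. Tight cuts and parity also drive Naves's proof. We use them to turn a small piece of the dual graph into a gate acting on large integer counters, and we arrange these gates along a tree using few layers.

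## 2. Conventions

XNLP consists of the problems solvable nondeterministically in time f(k)·n^{O(1)} and space f(k)·log n. For XALP the machine also has a stack. Hardness is under pl-reductions, which use space f(k) + O(log n). All numbers are given in unary.

A *layering* of a plane graph labels its vertices with positive integers so that each vertex lies on the outer face or shares a face with a vertex of smaller label. An embedding is κ-outerplanar exactly when it has a layering with labels at most κ.

An instance parameterized by outerplanarity includes a κ-outerplanar embedding. An instance parameterized by treewidth or pathwidth includes a decomposition. For the drawing problems, the embedding only certifies the parameter, and the drawing may use any embedding.

The next lemma is standard (see [8]).

**Lemma 4.** From a layering with labels at most κ, a tree decomposition of width O(κ) can be computed in logarithmic space. An XALP machine can access such a decomposition given only a κ-outerplanar embedding.

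*Proof.* Treat components separately, and let ℓ be the layering. Put a new vertex in each face and join it to all corners of that face. This gives a triangulation. Label an old vertex v by 2ℓ(v)−1, the vertex in the outer face by 0, and every other new vertex by twice the least value of ℓ on its face.

Every vertex with a positive label has a neighbour with a smaller label. Choosing one gives a spanning tree of depth at most 2κ. The remaining edges are dual to a spanning tree on the triangles. Give each triangle the bag formed by the root paths of its three corners. This is the required decomposition.

The least layering is determined by distances in the vertex–face incidence graph. Since NL = coNL, an XALP machine can recompute these distances whenever it needs them. ∎

We often replace edges by gadgets drawn along them. Old vertices that shared a face still do, and outer vertices stay outer. In our gadgets, each new vertex is at bounded distance from a vertex that shares a face with an old one. Hence such an *edge replacement* extends a layering with O(1) further labels.

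## 3. From trees of constraints to arrays of cells

### 3.1 The starting problem

An instance of **Tree Knapsack** has a budget b ≥ 1 and a rooted tree T with at most two children per node.

- Each node holds some *menus*, which are nonempty sets of *items*.
- Each *resource* is visible either at one node, or at the two ends of one tree edge, which then *share* it.
- Each item at a node t uses between 0 and b units of each resource visible at t.

The task is to choose one item from each menu so that at most b units of each resource are used. The parameter k is the maximum, over all nodes, of the number of menus plus the number of visible resources. A packing problem is also used as a source of XALP-hardness in [20].

**Lemma 5.** Tree Knapsack is XALP-hard. When T is a path, it is XNLP-hard and has no f(k)·n^{o(k)} algorithm under ETH.

*Proof.* Consider a binary CSP with values in {1,…,b}. Suppose its variables are located at nodes of T, and each constraint joins variables at equal or adjacent nodes.

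Make a menu of values for each variable. Make a menu of allowed pairs for each constraint, located with one of its variables. If some menu is empty, output a fixed no-instance.

For each constraint and each of its two variables X, create two resources. The value a of X uses (a, b−a) units of them. A pair with X-coordinate a′ uses (b−a′, a′) units. Both budgets are met exactly when a = a′, so the two instances are equivalent.

Apply this to three problems.

- Tree-Chained Multicolour Clique is such a CSP with k variables per node, and is XALP-hard [5]. The new parameter is O(k²).
- Chained Multicolour Clique is the case of a path, and is XNLP-hard [6].
- Grid Tiling is a binary CSP on the k×k grid with no f(k)·n^{o(k)} algorithm under ETH [7, Chapter 14]. Taking its columns as the nodes of a path gives parameter O(k). ∎

### 3.2 Cells and blocks

A *cell* is a square with a *port* on each side. The west, south, east and north ports carry integer values W, S, E, N. There are four types of cell.

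| Type | Condition |
|---|---|
| cross | E ≤ W and N ≤ S |
| trade | for some z ∈ {0,1}: E ≤ W−z and N ≤ S+z |
| copy | for some z ∈ {0,1}: max(E,N) ≤ z ≤ min(W,S) |
| reset(β) | W ≥ 0, E ≤ β and N ≤ 0 ≤ S |

Fix a Tree Knapsack instance. Order the resources so that those a node shares with its first child precede those it shares with its second child.

For each node t we build a rectangular *block* of cells, in which neighbouring cells share a port. From bottom to top, it has one row for each menu at t, one *signal row*, and one row for each resource visible at t, in the fixed order.

Every column has a *level* γ ∈ {0,1}. Its bottom port must have value at most γ, and its top port must have value at least γ. The columns are listed below from left to right. All cells not mentioned are crosses.

1. A column of level 0. It has reset(|I|−1) in the row of each menu I, and reset(b) in the row of each resource not shared with the parent.
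2. For each item of each menu I, the following consecutive columns:
   - a column of level 0 with reset(1) in the signal row;
   - a *decision column* of level 0, with a trade in the row of I and a copy in the signal row;
   - for each unit of each resource r that the item uses, a *payment column* of level 1, with a copy in the signal row and a trade in the row of r.
3. A column of level 0. It has reset(0) in each menu row and in the row of each resource not shared with a child.

Pad with rows of crosses and level-0 columns of crosses, so that all blocks have h = k+1 rows and the same number m of columns.

Each resource shared by a parent and a child gets a *link*. The link requires the value at the leftmost port of the child's row to be at most the value at the rightmost port of the parent's row.

A *valuation* assigns integers to all ports and satisfies the cell, level and link conditions. Let K be the maximum of b and all menu sizes.

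**Lemma 6.** If a valuation exists, the Tree Knapsack instance is solvable. If the instance is solvable, there is a valuation with all values in [0,K].

*Proof.* Take a valuation, and fix a witness z in every trade and copy.

In the row of a menu I, the value is at most |I|−1 after the first reset and at least 0 before the last reset. In between there are |I| trades, and all other cells are crosses. So one of these trades has z = 0. Choose the corresponding item.

In the decision column of this item, the value is at most 0 from the bottom up to the signal row. So the copy there has z = 0 and E ≤ 0. By induction, the copy in each of the item's payment columns has z = 0, and hence E ≤ 0 and N ≤ 0. The top value of a payment column is at least 1, so its trade has z = 1.

Now follow the row of a resource between its two resets, through its link if it has one. The value starts at most b, ends at least 0, and never increases. It drops by at least 1 for each unit used by a chosen item. Hence the budget is respected.

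Conversely, take a solution. Give each bottom port its level. Give each leftmost port the value 0, unless it is linked, in which case it gets the parent's value. Set z as follows.

| | Decision trade | All its copies | Payment trades |
|---|---|---|---|
| chosen item | 0 | 0 | 1 |
| other item | 1 | 1 | 0 |

In every cell, give E and N their largest permitted values. A menu row then counts down from |I|−1 to 0, and a resource row carries the remaining budget. All values in the signal row and along the columns are 0 or 1, and every payment column ends with 1. Every condition holds. ∎

## 4. Realizing the cells in a plane graph

### 4.1 Duality

Let Γ be a connected plane graph whose outer face is bounded by a 4-cycle ABCD. Let its edges have positive integer lengths c, with length d on the four outer edges. Put

𝕃 = {(u,v) ∈ ℤ² : u ≡ v mod 2}.

A *placement* is a map φ: V(Γ) → 𝕃 such that ‖φ(p)−φ(q)‖∞ ≤ c(pq) for every edge pq, and

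φ(B)−φ(A) = (d,−d), φ(C)−φ(A) = (2d,0), φ(D)−φ(A) = (d,d).

Define a plane network G as follows. It has a vertex in every bounded face of Γ. It also has terminals s₁, s₂, t₁, t₂ of degree one, placed just outside AB, BC, CD, DA respectively. Across each edge e of Γ it has an undirected edge of capacity c(e).

**Lemma 7.** G has an integer two-commodity flow with both demands equal to d if and only if Γ has a placement.

*Proof.* Such a flow is a pair of signed integer flows f₁, f₂, where fᵢ has value d from sᵢ to tᵢ and |f₁|+|f₂| ≤ c on each edge. Each flow vanishes on the edges at the terminals of the other, since terminals have degree one.

Identifying the four terminals turns G into the dual of Γ and turns f₁, f₂ into circulations. Integer circulations in the dual are exactly the differences of integer potentials on V(Γ).

So the flows correspond to maps (x,y): V(Γ) → ℤ² that send A, B, C, D to (0,0), (d,0), (d,d), (0,d) and satisfy |Δx|+|Δy| ≤ c on each edge. Finally, (x,y) ↦ (x+y, y−x) is an isometry from (ℤ², ℓ₁) onto (𝕃, ℓ∞). ∎

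### 4.2 The graph Γ

Start with the cycle ABCD and add the following.

**Blocks.** Represent each block by the grid graph on {0,…,2m} × {0,…,2h}. Vertices with two even coordinates are *posts*. Those with two odd coordinates are cell *centres*. The others are the ports. Grid lines of even index are *frame lines*.

In copy and reset cells, also join the centre to the south-west and north-east posts:

```
o---N---o
|   | / |
W---*---E
| / |   |
o---S---o
```

**Spine.** Add a path from B to D. Its inner vertices follow a depth-first traversal of T that visits first children first. There is a vertex P_t on entering t and a vertex Q_t on leaving t. If t is a leaf, there is a vertex Z_t between them, and Z_t is joined to C.

**Fans.** Join P_t to every vertex on the bottom side of block t. Join Q_t to every vertex on its top side.

**Ends.** Join A to every post on the left side of the root block. For each leaf t, join Z_t to every post on the right side of block t.

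**Junctions.** For each non-leaf t, form two lists, both from bottom to top. The first is the right side of block t. The second consists of the left sides of its children's blocks, first child first.

Join the two ports of each link between these lists. These edges form an order-preserving matching. The matched ports cut the lists into equally many intervals, and every interval contains a post.

For each pair of corresponding intervals, join the lowest post of the first to all posts of the second. Also join the highest post of the second to all posts of the first. Every post in either list now has a neighbouring post in the other.

**Planarity.** Draw the spine as a vertical chord of ABCD, with A on its left. The edges Z_tC lie on its right.

Block t and its two fans form a strip with ends P_t and Q_t. Draw this strip as an arch to the left of the spine, with the right side of the block facing the spine. The spine intervals [P_t,Q_t] are nested or disjoint, so the arches can be drawn disjointly.

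The region between arch t, the arches of its children and the spine is a disc. The two lists face each other across this disc. The junction edges respect the orders of the lists, so they do not cross. The end edges form stars outside the root arch and inside the leaf arches.

**Layering.** Label A, B, C, D by 1. Label the other spine vertices by 2; each shares a face with C. Label the block vertex (i,j) by 3 + min(j, 2h−j). This is a layering of Γ with labels at most h+3.

Now label each bounded face of Γ by the least label on it, and label the terminals by 1. We check that this is a layering of G. The points A, B, C, D lie in the outer face of G, so vertices of G with label 1 are outer. For any other face F of Γ, take a vertex p of least label on F. Then p lies on a bounded face F′ of smaller label. Both F and F′ lie on the face of G that contains p.

Hence Γ and G are both (h+3)-outerplanar.

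### 4.3 Lengths

We first give each vertex a reference position π in ℤ². These positions serve only to define the lengths.

Let in(t) < out(t) in {1,…,2|T|} be the times at which the traversal enters and leaves t. Put

- g = 2m+2h+2 and R = g(2|T|+1);
- μ_t = g(out(t)+in(t)) and r_t = g(out(t)−in(t)).

The positions are:

- π(A) = (−R,R), π(B) = (0,0), π(C) = (R,R), π(D) = (0,2R);
- π(P_t) = (0, μ_t−r_t), π(Q_t) = (0, μ_t+r_t), π(Z_t) = (0, μ_t);
- the vertex (i,j) of block t has position (−r_t+h+1+i, μ_t−h+j).

Consider an oriented edge p→q with π(q)−π(p) = (a,a′). Call it *flat* if a > |a′|, *steep* if a′ > |a|, and *diagonal* if a = a′ = 1. Every edge other than the four outer edges has an orientation of one of these kinds, as we now check.

- Horizontal grid edges are flat. Vertical grid edges and spine edges are steep. The extra edges in cells are diagonal.
- Fan edges are steep, oriented away from P_t and towards Q_t. They have a′ = r_t−h. Since r_t ≥ g, first coordinates in block t lie in [−r_t+h+1, −h−1], so |a| < a′.
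- End edges are flat, oriented away from A and towards Z_t. They have |a′| ≤ h, and a = 2g+h+1 or a = h+1 respectively.
- The edge Z_t→C is flat, since |R−μ_t| < R.
- A junction edge from t to a child t′ is flat. It has a = r_t−r_{t′}−2m and |a′| ≤ |μ_t−μ_{t′}|+2h, while r_t−r_{t′}−|μ_t−μ_{t′}| ≥ 2g.

Fix these orientations. Put Λ = 2K+4 and d = ΛR. Each edge pq gets the length

c(pq) = Λ·‖π(q)−π(p)‖∞ + σ(pq),

where the *slack* σ is defined as follows. For the edges at a centre ∗, it is given by this table.

| | W→∗ | ∗→E | S→∗ | ∗→N | SW→∗ | ∗→NE |
|---|---|---|---|---|---|---|
| cross | 0 | 0 | 0 | 0 | absent | absent |
| trade | 0 | 0 | 1 | 1 | absent | absent |
| copy | 0 | 1 | 0 | 1 | 1 | 0 |
| reset(β) | 0 | 2β | 0 | 0 | 0 | 0 |

For a column of level γ, the edge from P_t to its bottom port has slack 2γ, and the edge from its top port to Q_t has slack −2γ. All other edges have slack 0. All lengths are positive and polynomially bounded.

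### 4.4 Correctness

**Lemma 8.** If Γ has a placement, then a valuation exists. If a valuation with values in [0,K] exists, then Γ has a placement.

*Proof.* Translate a placement so that φ(A) = Λπ(A), and write

φ(p) = Λπ(p) + (ξ(p), η(p)).

The *displacement* (ξ,η) vanishes at A, B, C, D. Since Λ is even, ξ ≡ η mod 2 at every vertex. The length bound on an edge p→q implies

(1) ξ(q) ≤ ξ(p) + σ(pq), if the edge is flat or diagonal;

(2) η(q) ≤ η(p) + σ(pq), if the edge is steep or diagonal.

Every horizontal frame line lies on a directed path from A to C made of flat edges of slack 0. To find it, extend the line in both directions through junction edges between posts and further horizontal frame lines. By (1), ξ is non-increasing along this path, and it is zero at both ends. So ξ = 0 on all horizontal frame lines.

Likewise, the spine and each vertical frame line lie on directed paths from B to D made of steep edges of slack 0. So η = 0 on them.

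It follows that posts have displacement (0,0). By parity, west and east ports have displacements of the form (2W,0) and (2E,0). South and north ports have displacements of the form (0,2S) and (0,2N). We take these integers as the port values.

Inequality (1) on the link edges is exactly the link condition. Inequality (2) on the fan edges at ports is exactly the level condition.

At a centre with displacement (ξ,η), inequalities (1) and (2) read as follows.

| | Horizontal edges | Vertical edges | Diagonal edges |
|---|---|---|---|
| cross | 2E ≤ ξ ≤ 2W | 2N ≤ η ≤ 2S | |
| trade | 2E ≤ ξ ≤ 2W | 2N−1 ≤ η ≤ 2S+1 | |
| copy | 2E−1 ≤ ξ ≤ 2W | 2N−1 ≤ η ≤ 2S | 0 ≤ ξ, η ≤ 1 |
| reset(β) | 2E−2β ≤ ξ ≤ 2W | 2N ≤ η ≤ 2S | ξ = η = 0 |

Each row has a solution with ξ ≡ η mod 2 exactly when the cell condition holds.

- *Cross.* The inequalities imply E ≤ W and N ≤ S. Conversely, take (2W,2S).
- *Trade.* If ξ and η are even, then E ≤ W and N ≤ S. If they are odd, then E ≤ W−1 and N ≤ S+1. Conversely, take (2W−z, 2S+z).
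- *Copy.* Parity forces (ξ,η) = (z,z) with z ∈ {0,1}. For such z, the inequality 2E−1 ≤ z is equivalent to E ≤ z, and z ≤ 2W is equivalent to z ≤ W. The same holds for N and S.
- *Reset.* Substitute ξ = η = 0.

This proves the first assertion.

For the second, take a valuation with values in [0,K]. Give ports and centres the displacements just described, and give all other vertices displacement zero. Then φ takes values in 𝕃, inequalities (1) and (2) hold, and all displacement coordinates lie in [0, 2K+1].

On a flat edge with reference difference (a,a′) and slack σ, the first coordinate satisfies

0 ≤ Λa + Δξ ≤ Λa + σ.

The second coordinate satisfies

|Λa′ + Δη| ≤ Λ(a−1) + 2K+1 < Λa−2 ≤ Λa + σ.

So the length bound holds. Steep edges are symmetric. On a diagonal edge, the first estimate applies to both coordinates. The four outer vertices are placed as required. Hence φ is a placement. ∎

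## 5. Proof of Theorem 1

By Lemmas 6–8, the Tree Knapsack instance is solvable if and only if Γ has a placement, and if and only if G has the required flow.

**Hardness.** For undirected routing, replace each edge of G of capacity c by c parallel paths of length two. Flow decomposition gives the equivalence.

For directed routing, further replace each edge xy by the standard planar gadget with new vertices a, a′ and arcs xa, ya, aa′, a′x, a′y. It carries at most one path between x and y, in either direction.

For Grid Extension, subdivide each edge of Γ of length c into c edges, and use the coordinates (x,y) of Lemma 7. This is correct because ℓ₁ is the path metric of ℤ². Clamping both coordinates to [0,d] increases no distance, so we may restrict the range to {0,…,d}².

These are all edge replacements, so the outerplanarity is k + O(1).

The output has polynomial size. Each vertex, edge, length, rotation and label is computed from a constant number of indices, by counting in the input and traversing T. So the reduction runs in logarithmic space. Lemma 5 now gives XALP-hardness and the ETH bound.

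**Pathwidth.** Let T be a path, rooted at an end. For every block t and every 0 ≤ i ≤ 2m, consider the path

P_t, (i,0), …, (i,2h), Q_t.

These paths cut the part of Γ to the left of the spine into a sequence of regions. Each region has O(h) faces, and adjacent faces in this part lie in the same or consecutive regions.

Form a bag from the faces of each two consecutive regions. Add to every bag the two faces to the right of the spine and the four terminals. This is a path decomposition of G of width O(k).

Each path of length two, or its directed replacement, adds O(1) vertices. Put these in their own copy of a bag containing the two ends. The width stays O(k), and XNLP-hardness follows.

**Membership.** Two-commodity flow with unary capacities is in XALP for treewidth and in XNLP for pathwidth [2]. Binary CSP is in XALP for treewidth [5]. Lemma 4 transfers membership in XALP to outerplanarity. ∎

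**Recovering the flow theorem of [1].** In All-or-Nothing Flow, each arc carries either zero or its full capacity, and we ask for an s–t flow of a given value. Take a directed instance from Theorem 1(a), and let M exceed d plus the number of arcs.

Replace each arc xy by a new vertex z, with M+1 unit arcs from x to z and two arcs of capacities M and M+1 from z to y. This gadget can carry exactly 0, M or M+1.

Add a source with arcs to s₁, s₂ and a sink with arcs from t₁, t₂. In each case the two capacities are Md and (M+1)d. Ask for flow value (2M+1)d, which saturates these four arcs.

Read M as one unit of the first commodity and M+1 as one unit of the second. Conservation at an old vertex says Mα + (M+1)α′ = 0, where α and α′ are the excesses of the two commodities. Since |α′| < M, both vanish. So the instances are equivalent.

The order of the terminals keeps the network planar, with source and sink on the outer face. The outerplanarity grows by O(1).

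## 6. Exact distances on a line

Theorems 2 and 3 both use the following problem, studied by Saxe [11].

**Line Embedding.** Given a graph H with integer weights w ≥ 0, is there a map p: V(H) → ℤ with |p(x)−p(y)| = w(xy) for every edge xy?

**Lemma 9.** Line Embedding is XALP-hard parameterized by outerplanarity on connected bridgeless plane graphs of maximum degree 3, even when a layering is supplied.

*Proof.* Subdivide the inner edges of Γ into edges of length one. Let V be the resulting vertex set, and put M = |V|+2d+5.

Give AB and CD weight 4d, and give BC and DA weight 4Md. Replace each inner edge by two parallel paths with weights

(2, 2, 2M, 2M) and (M+1, M+1, M−1, M−1).

Between its ends, the first path allows exactly the differences 4(α+Mα′) with α, α′ ∈ {−1,0,1}. The second allows exactly 2(a−a′)+2M(a+a′) with a, a′ ∈ {−1,0,1}. Since M > 4, these agree exactly when a = α+α′ and a′ = α′−α. So the two paths together allow exactly the differences 4(α+Mα′) with |α|+|α′| ≤ 1.

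A placement in the coordinates (x,y) therefore gives the solution p = 4(x+My) on V, which extends to the new vertices.

Conversely, a solution assigns a vector (α,α′) to each oriented inner edge. It assigns (±d,0) or (0,±d) to each outer edge. Around any cycle, Σα + MΣα′ = 0 and |Σα| < M, so both sums vanish. The vectors are thus the differences of a map V → ℤ². After a translation and reflections, this map sends A, B, C, D to the required corners.

Finally, replace each vertex of degree at least 4 by a facial cycle of weight-zero edges, with one cycle vertex for each incident edge. The instance stays equivalent, and every edge lies on a cycle.

To update the layering, take a replaced vertex with label ℓ and a face witnessing its layering condition. Give its copies on that face the label 2ℓ−1 and its other copies the label 2ℓ. Double all other labels. ∎

## 7. Proof of Theorem 2

A *rectilinear* drawing is a planar drawing whose edges are horizontal or vertical segments. An *upward* drawing of a digraph is a planar drawing in which every arc rises monotonically; we may take the arcs to be polygonal. The two problems ask whether such a drawing exists. Our gadgets are variants of the tendrils of Garg and Tamassia [12], also used in [4].

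### 7.1 Angles

In the rectilinear case, put θ = 4. Label angles of 90°, 180°, 270°, 360° by 1, 0, −1, −2.

In the upward case, put θ = 2. An angle between an incoming and an outgoing arc has label 0. Any other angle has label 1 if it is *small* (below 180°), and −1 if it is *large*.

We use the following characterization, due to Tamassia [13] and to Bertolazzi et al. [14] (see also [15]).

**Fact.** Take a connected plane graph with at least one edge, acyclic in the upward case, whose angles carry labels of the permitted kinds. The labels are realized by a drawing if and only if:

- the labels at each vertex v sum to θ(deg v − 2)/2; and
- the labels in each bounded face sum to θ, and those in the outer face sum to −θ.

When we traverse a drawn path, its *turn* at an inner vertex is the label of the angle on its left, ignoring all other edges. Turns lie in {−1,0,1}, and reversing the traversal negates them. By the Fact, the turns around any cycle sum to ±θ.

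### 7.2 Construction

Take (H,w) from Lemma 9. Give each edge a reference direction, and put λ = 16|E(H)|+6.

Replace each edge e by a path with q+7 inner vertices, where q = λw(e). These are five ordinary vertices, then the *coil* a₁,…,a_q, then two more ordinary vertices. Let a₀ and a_{q+1} be the neighbours of the coil on this path. Call the resulting graph the *skeleton*.

In the upward case, orient each path alternately so that the vertices of H are sources. This is possible because q+7 is odd.

Attach a *brace* to each nonempty coil.

- *Rectilinear case.* Add new vertices and edges forming the 4-cycles aᵢ a_{i+1} y_{i+1} xᵢ for 0 ≤ i ≤ q, and aᵢ yᵢ zᵢ xᵢ for 1 ≤ i ≤ q.
- *Upward case.* Add a path a′₁,…,a′_q oriented like the coil. Add the edges aᵢa′ᵢ, oriented so that each aᵢ stays a source or a sink. The resulting digraph is acyclic and has maximum degree 3.

This is an edge replacement. So we obtain a layering, and by Lemma 4 a tree decomposition, in logarithmic space. The parameter grows at most linearly.

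### 7.3 A solution gives a drawing

First omit the coils and braces. The remaining graph has a rectilinear drawing that is straight at every a₀ and a_{q+1}. Indeed, every planar graph of maximum degree 4 has an orthogonal drawing with at most four bends per edge [16]. In the upward case it has an upward drawing, since every planar digraph whose vertices are all sources or sinks has one [17].

Let p be a solution. Choose signs ε_e so that p increases by ε_e·w(e) along the reference direction of e. Insert the coil of e, and label its angles so that all its turns equal ε_e.

The sum of the labels in a face changes by λ times a sum of differences of p around a closed walk. This change is zero. By the Fact, the new labels are realized by a drawing of the skeleton.

Draw each brace as a thin band along its coil. In the rectilinear case, put it on the side of the 270° angles. In the upward case, put it on the side of the small angles, with a′ᵢ inside the small angle at aᵢ.

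### 7.4 A drawing gives a solution

We claim that in any drawing, the turns of a coil sum to ±q up to an error of at most 8.

*Rectilinear case.* Every 4-cycle is drawn as a rectangle. Let δᵢ be the direction from a_{i−1} to aᵢ.

At a coil vertex aᵢ, the edges to a_{i−1}, yᵢ, xᵢ, a_{i+1} have distinct directions, and consecutive ones in this list are perpendicular. So the direction to xᵢ is δᵢ, the direction to yᵢ is −δ_{i+1}, and δᵢ is perpendicular to δ_{i+1}.

For 1 ≤ i < q, the rectangle on aᵢa_{i+1} now gives δᵢ = −δ_{i+2}. Thus all turns of the coil are equal and nonzero.

*Upward case.* Since H is bridgeless, the coil lies on a cycle Y of the skeleton. Restrict the drawing to Y and this brace. The path a′₁,…,a′_q is disjoint from Y, so it lies on one side of Y, say the left.

Each quadrilateral aᵢ a_{i+1} a′_{i+1} a′ᵢ is an induced non-separating cycle of this subgraph. So it bounds a face, which lies on the left of Y. At most one of these faces is unbounded.

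Each quadrilateral consists of two directed paths between aᵢ and a_{i+1}, so these are its lowest and highest points. If its face is bounded, the angles of that face at aᵢ and a_{i+1} are therefore small.

Hence all but at most four coil vertices have two small angles on the left. At these vertices the large angle is on the right, and the turn is 1. This proves the claim.

In both cases, each edge e therefore has a sign ε_e such that the total turn along its path differs from λ·ε_e·w(e) by at most 8+7 = 15.

Now traverse any cycle of H, counting ε_e·w(e) negatively on edges traversed against their reference direction. The vertices of H contribute turns of absolute value at most 1, and all turns sum to ±θ. So

λ·|Σ ±ε_e·w(e)| ≤ 16|E(H)| + 4 < λ.

The integer sum must be zero. The numbers ε_e·w(e) are thus the differences of a map p, and p solves Line Embedding.

### 7.5 Membership

Assume the degree is bounded. This loses nothing in the rectilinear case, where a vertex of degree above 4 means the answer is no. Treat components separately and ignore isolated vertices. In the upward case, check acyclicity using NL = coNL.

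We guess a rotation system and angle labels satisfying the vertex condition of the Fact. We check that every facial walk has sum θ, except for exactly one with sum −θ.

If there are F facial walks, summing all labels in two ways gives θ(F−2) = θ(|E|−|V|). So Euler's formula holds and the rotation system is planar. By the Fact, a successful guess exists exactly when a drawing exists.

Process a nice tree decomposition of width ω from the leaves to the root. Guess the rotation and labels of a vertex when it is forgotten. The angles guessed so far link oriented edges into closed facial walks and open segments. Check each closed walk when it is completed, and keep one bit recording whether the exceptional walk has occurred. Reject if it occurs twice.

An open segment begins and ends on edges that join a forgotten vertex to a vertex of the current bag. There are O(ω) such edges, because the degree is bounded. For each segment, store its two ends and its label sum. This takes O(ω log n) bits.

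At a join node, the two sets of forgotten vertices are disjoint and non-adjacent, so we take the union of the two lists. The first list waits on the stack while the second is computed.

This proves membership for treewidth, and Lemma 4 gives it for outerplanarity. ∎

## 8. Proof of Theorem 3

Membership follows from Lemma 4 and the membership results for logarithmic treewidth in [5].

For hardness, take (H,w) from Lemma 9, with a layering whose labels are at most κ. Let b be the least positive integer with 2^b > Σw(e). Since H is connected, we may require 0 ≤ p < 2^b.

**A nonplanar instance.** Represent each p(x) by b Boolean variables. Two ripple-carry adders and equality tests check |p(x)−p(y)| = w(xy) with a circuit of size O(b). So this condition is expressed by a 3-CNF formula with O(b) clauses and O(b) auxiliary variables.

Apply the usual reduction to Independent Set to the conjunction of these formulas. Each variable becomes an edge joining its two literals. Each clause becomes a triangle, whose vertices are joined to the complements of their literals. The resulting graph J has an independent set of size equal to the number of variables plus clauses exactly when the formula is satisfiable.

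**A drawing.** Thicken the vertices of H into boxes and its edges into ribbons. Put the bits of p(x) in the box of x. Put the clauses and auxiliary variables of an edge in the box of one of its ends. Since H has maximum degree 3, each box meets O(b) vertices and edges of J.

Edges of J run in parallel through the ribbons. In each box, arrange the vertices and ribbon ends along the bottom side. Give every edge end its own point on a horizontal line just above them. Route each edge up, across and down at its own height. The drawing in a box then consists of O(b) segments, and each crossing involves only two edges.

**Planarization.** Subdivide each edge just before and just after each of its crossings. Each such pair of subdivisions raises the independence number by 1.

Next, replace each crossing by a tiny copy of the crossover gadget of Garey, Johnson and Stockmeyer [18]. This fixed planar gadget replaces two disjoint crossing edges and raises the independence number by exactly 9. It is used in [19] to planarize while preserving cutwidth. Call the resulting plane graph J′.

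Each vertex of J′ can be joined to any point on the boundary of its box by a curve that meets O(b) edges. The same holds for any two points on that boundary. Indeed, a generic straight segment meets each of the O(b) drawn segments at most once, and it can be perturbed to avoid all gadgets except the one where it starts.

Following the layering of H, we reach the outer face from any vertex of J′ through at most κ boxes. Between boxes we travel inside faces of H and cross nothing. The faces on the two sides of a crossed edge share a vertex. So J′ is O(κb)-outerplanar.

Add 2^b isolated edges in the outer face, and raise the target by 2^b. The number n of vertices now satisfies log n ≥ b, so the parameter is O(κ). All steps take logarithmic space. This proves hardness for Independent Set.

For Dominating Set, add for each edge a new vertex adjacent to its two ends. The old graph has no isolated vertices, so the domination number of the new graph equals the vertex cover number of the old one. This step is an edge replacement, so the parameter remains O(κ). ∎
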